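\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{ \normalfont(#3)}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=1pt,parsep=0pt,topsep=1ex}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Flg}{\mathbf{Flg}}
\newcommand{\Coind}{\mathbf{Coind}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathsf{E}}
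\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Loc}{\mathsf{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Eqv}{Eqv}

\title{Completeness and coinduction in $(\infty,\infty)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $(\infty,\infty)$-category is the limit of its finite-dimensional localisations if and only if its coinductively invertible cells are invertible and its ``Cauchy chains'' of cells converge.
This is the internal description of the left limit of the categories of $(\infty,n)$-categories that was left open by Ozornova, Rovelli, and Walde.
It implies that the left limit is not closed under enrichment.
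We then determine the terminal fixed point of enrichment, which had been identified with this limit: it is the category of coinductively complete $(\infty,\infty)$-categories, and the terminal sequence does not reach it at any small ordinal.
Our main tools are ordinal-graded forms of coinductive invertibility and of the division lemma.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An $(\infty,n+1)$-category is a category enriched in $(\infty,n)$-categories, and two of its objects are identified when they are joined by cells that are inverse up to an identification one dimension higher.
For $n = \infty$, this recursion has no base case, and one has to decide:
\begin{center}
	\emph{how much invertibility should it take to identify two objects?}
\end{center}
The most cautious policy is to accept only what can be verified in finitely many steps.
It leads to the \emph{right limit}, the limit of the categories of $(\infty,n)$-categories along the functors that discard non-invertible top-dimensional cells.
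We will call its objects \emph{$\omega$-categories}.
There are three familiar ways of being more generous.
\begin{itemize}
	\item \emph{Approximation.}
	A cell should count as invertible if no finite-dimensional localisation can tell that it is not.
	One takes the \emph{left limit}, along the functors that invert top-dimensional cells instead of discarding them.
	\item \emph{Coinduction.}
	A cell should count as invertible if it has inverses up to cells that have inverses up to higher cells, and so on without end \cite{Che07}.
	One restricts to the \emph{coinductively complete} $\omega$-categories, in which every such cell is invertible.
	\item \emph{Universality.}
	A theory of $(\infty,\infty)$-categories is a category $V$ with an equivalence between $V$ and the category of $V$-enriched categories.
	One asks for the terminal such theory, in which as much as possible is identified.
\end{itemize}
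The three were long expected to agree, to the point that ``coinductive'' has been used as a name for the first.

The first two are now known to differ.
This was discovered in the strict setting by Henry and Loubaton \cite{HL25}.
In the weak setting, Ozornova, Rovelli, and Walde \cite{ORW26} and Gepner and Heine \cite{GH26} proved that the left limit is a reflective subcategory of the right limit; its objects are called \emph{left}, or \emph{Postnikov complete}.
Left $\omega$-categories are coinductively complete, but not conversely.
A second conjecture, that an $\omega$-category is left as soon as every cell with towers of inverses of all finite heights is invertible, is refuted in \cite{ORW26}.
The problem of recognising left $\omega$-categories by an internal completeness property is recorded as open in the table that closes the introduction of that article.

As for the third approach, strict $\omega$-categories form the terminal coalgebra of ordinary enrichment, an observation that Cheng and Leinster \cite{CL19} credit to Simpson.
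For the enrichment of Gepner and Haugseng \cite{GH15}, Goldthorpe \cite{Gol23} proved that the right limit is the initial presentable fixed point, and stated that $(\infty,\infty)$-categories ``with coinductive equivalences'' form the terminal fixed point.
As we read it, this phrase refers there to the left limit, obtained as the limit of the first $\omega$ terms of Ad\'amek's terminal sequence.
We will see that enrichment does not preserve this limit, so that the terminal fixed point has to be found elsewhere.

In this article, we settle the relation between the three approaches.
\begin{enumerate}
	\item An $\omega$-category is left if and only if it is coinductively complete and \emph{Cauchy complete}: in every dimension, each chain $x_0 \to x_1 \to \ldots$ whose $n$-th link has a tower of inverses of height $n$ converges (Theorem \ref{thm:cauchy}).
	No condition that only asks for certain cells to be invertible can replace this one.
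	\item The terminal coalgebra of enrichment exists, and it is the category of coinductively complete $\omega$-categories (Theorem \ref{thm:terminal}).
	These are also exactly the $\omega$-categories that can be built by limits and enrichment (Corollary \ref{cor:generation}).
	\item The terminal sequence converges neither at the left limit nor at any later small ordinal (Theorem \ref{thm:divergence}).
\end{enumerate}
Thus universality agrees with coinduction, and approximation differs from both by a completion in the metric sense.

Our starting point is the treatment of equivalences in diagrammatic sets by Chanavat and Hadzihasanovic \cite{CH24}.
They define equivalences as a greatest fixed point, show that having inverses amounts to being a cell that one can divide by, and prove a \emph{division lemma}: composing with equivalences is invertible up to higher equivalence, in all dimensions at once.
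The strict form of this lemma goes back to \cite{LMW10}.
We apply the same idea to each ordinal stage in the approximation of the greatest fixed point.
It turns out that composition with a cell which survives to stage $\alpha$ becomes invertible at stage $\alpha$ of the terminal sequence, and conversely when $\alpha$ is finite.
This translates questions about limits of categories into questions about cells and their binary composites.

Several ingredients have other precedents.
Graded notions of invertibility appear in \cite{HL25, ORW26}, and our free examples are variants of the ones found there.
The description of coinductive completion in Corollary \ref{cor:completion} was, for $\omega$-categories, conjectured by Loubaton and proved in \cite{ORW26}; we need it for flagged $\omega$-categories, and give an independent proof.
For endofunctors of sets, Barr \cite{Bar93} related the limit of the terminal sequence to a Cauchy completion, Worrell \cite{Wor05} studied its continuation past $\omega$, and Ad\'amek and Milius \cite{AM06} described the terminal coalgebra of a quotient functor as a quotient of a terminal coalgebra.
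Our last section follows the pattern of the latter, with localisations in place of quotients.

\subsection*{Background on enrichment}

From now on, \emph{category} means $(\infty,1)$-category, and ordinals are small.
A map of spaces is \emph{surjective} if it is surjective on components.
A \emph{tower} is a diagram of shape $\omega^{\mathrm{op}}$.
A \emph{reflector} is a functor with a fully faithful right adjoint.
We let $\Sym$ be the category of locally small symmetric monoidal categories and strong symmetric monoidal functors.
It has small limits, computed on underlying categories, and we write $\pt$ for its terminal object.
We use the following standard facts.
The first two are from \cite[Sections 4.3, 5.2--5.7, and A.5]{GH15}.

\begin{enumerate}[label=(B\arabic*)]
	\item \label{b:flagged}
	For $V \in \Sym$, a \emph{flagged $V$-category} $X$, or categorical algebra, has a small space $\ob X$ of objects, homs $X(x,y) \in V$, and a coherent composition.
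	These form a category $\F V$, fibred over spaces, whose fibre over $A$ consists of the algebras in $V$ for an operad that depends only on $A$.
	A morphism is invertible if and only if it is invertible on objects and \emph{fully faithful}, that is, invertible on homs.
	Lax monoidal functors act on flagged categories through their homs.
	With the tensor product given by the product on objects and by $\otimes$ on homs, $\F$ is an endofunctor of $\Sym$.
	It follows from the description of the fibres that $\F$ preserves fully faithful functors and limits of towers.
	If a morphism $\varphi$ of $\Sym$ has a right adjoint $\rho$, then $\F\varphi$ has the right adjoint $\F\rho$; the unit and counit are identities on objects, and are those of $\varphi \dashv \rho$ on homs.
	In particular, $\F$ preserves reflectors.

	\item \label{b:univalent}
	Applying $\Map(1,-)$ to the homs of $X \in \F V$ gives its \emph{underlying Segal space}, whose homotopy category we denote by $\h X$.
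	We say that $X$ is \emph{univalent} if this Segal space is complete, that is, if the space of paths from $x$ to $y$ in $\ob X$ is identified with the union of those components of $\Map(1,X(x,y))$ that are invertible in $\h X$.
	The univalent objects form a full subcategory $\E V \subseteq \F V$, the category of \emph{$V$-enriched categories}, with a reflector $q\colon \F V \to \E V$.
	A morphism is inverted by $q$ if and only if it is fully faithful and essentially surjective on homotopy categories.
	Such a morphism is surjective on objects when its codomain is univalent.
	The reflectors are symmetric monoidal, $\E$ is an endofunctor of $\Sym$, and $q\colon \F \to \E$ is a natural transformation.
	In both $\F V$ and $\E V$, we have $\Map(1,X) \simeq \ob X$.

	\item \label{b:localisation}
	If a morphism $p\colon W \to V$ of $\Sym$ is a reflector, then, for all $V' \in \Sym$, the map $\Map(V,V') \to \Map(W,V')$ is the inclusion of the components of those functors that invert the unit morphisms of the adjunction; see \cite[Section 4.1.7]{Lur17}.

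	\item \label{b:cones}
	Let $(\varphi_i\colon W \to V_i)$ be a cone on a small diagram of categories, where $W$ has small limits and each $\varphi_i$ has a right adjoint $\rho_i$.
	Then $W \to \lim_i V_i$ has the right adjoint $(v_i) \mapsto \lim_i \rho_i v_i$; see \cite{HY17}.

	\item \label{b:adamek}
	A \emph{coalgebra} for an endofunctor $\G$ is a morphism $w\colon W \to \G W$, and it is a \emph{fixed point} if $w$ is invertible.
	The space $\Map_\G(W,V)$ of coalgebra morphisms from $(W,w)$ to $(V,v)$ is the equaliser of the maps $\Map(W,V) \rightrightarrows \Map(W,\G V)$ that send $\varphi$ to $v\varphi$ and to $(\G\varphi)w$.
	If the limit of the tower $(\G^n \pt)_n$ exists and is preserved by $\G$, then it is a terminal coalgebra and a fixed point.
	The morphism into it from $(W,w)$ has components $W \to \G^n W \to \G^n\pt$.
	This is the dual of Ad\'amek's theorem \cite{Ada74}; see \cite{Gol23} for $(\infty,1)$-categories.
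\end{enumerate}
By \emph{enrichment}, we always mean the endofunctor $\E$ of $\Sym$.

\subsection*{Structure of the article}

In Section \ref{sec:equivalences}, we introduce flagged $\omega$-categories, grade their cells by invertibility, and construct cells of every ordinal grade which are not coinductively invertible.
In Section \ref{sec:sequence}, we map flagged $\omega$-categories into the terminal sequence of enrichment, prove the graded division lemma, and show that the resulting approximations of any one object reach its coinductive completion.
Section \ref{sec:cauchy} is about stage $\omega$, and contains the characterisation of left $\omega$-categories.
In Section \ref{sec:terminal}, which does not depend on Section \ref{sec:cauchy}, we cover an arbitrary $\E$-coalgebra with an $\F$-coalgebra, and use the cover to identify the terminal $\E$-coalgebra.

\section{Equivalences in flagged \texorpdfstring{$\omega$}{omega}-categories} \label{sec:equivalences}

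\subsection{Basic definitions}

\begin{dfn}[Flagged $\omega$-category]
	We let $\Flg \eqdef \lim_n \F^n\pt$, and call its objects \emph{flagged $\omega$-categories}.
	By \ref{b:flagged} and \ref{b:adamek}, this is the terminal $\F$-coalgebra, and we identify $\Flg$ with $\F(\Flg)$.
	Thus $X \in \Flg$ has a space $\ob X$ of objects and homs $X(x,y) \in \Flg$.

	The only \emph{iterated hom of depth $0$} of $X$ is $X$ itself, and those of depth $k+1$ are the homs of those of depth $k$.
	A \emph{$k$-cell} of $X$ is an object of an iterated hom of depth $k$.
	A $(k+1)$-cell is then a $1$-cell $f\colon x \to y$ of an iterated hom of depth $k$, and we write $gf$ and $\id_x$ for composites and identities formed there.
\end{dfn}

\begin{rmk} \label{rmk:segal}
	Flagged $\omega$-categories are the same as Segal presheaves of spaces on Joyal's category $\Theta$; see \cite{Hau15, AF18}.
	In particular, $\Flg$ is presentable and cartesian closed, and its monoidal structure is the cartesian one.
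	The functors sending $X$ to its space of $k$-cells are jointly conservative and preserve limits and filtered colimits.
	Strict $\omega$-categories are the objects whose spaces of cells are all discrete.
\end{rmk}

\begin{dfn}[$\omega$-Category]
	A $1$-cell of an iterated hom $Y$ of $X$ is \emph{invertible} if it is invertible in $\h Y$.
	We say that $X$ is an \emph{$\omega$-category} if all its iterated homs are univalent.
	We let $\Cat_d \subseteq \Flg$ be the full subcategory on the $\omega$-categories whose cells of dimension $> d$ are invertible.
\end{dfn}

\noindent The category $\Cat_d$ is the usual category of $(\infty,d)$-categories, and $\omega$-categories form the right limit.

\begin{dfn}[$\infty$-Surjection]
	A morphism $p\colon X \to X'$ of $\Flg$ is an \emph{$\infty$-surjection} if, for every iterated hom $Y$ of $X$, the induced morphism from $Y$ to the corresponding iterated hom of $X'$ is surjective on objects.
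\end{dfn}

\begin{rmk} \label{rmk:surjections}
	The $\infty$-surjections are closed under composition and finite products.
	The condition at depth $k$ only involves cells of dimension $\leq k$.
\end{rmk}

\subsection{Graded invertibility}

In what follows, a set of cells is always a union of components of the spaces of cells of positive dimension.

\begin{dfn}[$\alpha$-Invertible cell]
	Let $X$ be a flagged $\omega$-category and $A$ a set of cells.
	We let $\B(A)$ be the set of cells $f\colon x \to y$ for which there exist cells $f^L, f^R\colon y \to x$ together with \emph{invertors}
	\[
		\id_x \to f^L f, \qquad f f^R \to \id_y
	\]
	that belong to $A$.
	We let $\Inv_0 X$ be the set of cells $f\colon x \to y$ such that there exists a cell $y \to x$, and put
	\[
		\Inv_{\alpha+1} X \eqdef \B(\Inv_\alpha X), \qquad
		\Inv_\lambda X \eqdef \bigcap_{\alpha<\lambda} \Inv_\alpha X
	\]
	for each ordinal $\alpha$ and limit ordinal $\lambda$.
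	The members of $\Inv_\alpha X$ are the \emph{$\alpha$-invertible} cells.
	A cell is an \emph{equivalence} if it is $\alpha$-invertible for all $\alpha$, and we write $\Eqv X$ for the set of equivalences.
\end{dfn}

\begin{comm}
	Up to the direction of the invertors, $\B$ is the bi-invertibility operator of \cite[Section 2.2]{CH24}.
	It preserves inclusions and takes values in subsets of $\Inv_0 X$, so the sets $\Inv_\alpha X$ decrease, and $\Eqv X$ is its greatest fixed point.
	In particular, $A \subseteq \B(A)$ implies $A \subseteq \Eqv X$.
	Equivalences and $\omega$-invertible cells are called coinductive isomorphisms and $\omega$-isomorphisms in \cite{ORW26}.
\end{comm}

\begin{rmk}
	Invertible cells have invertible invertors, so they are equivalences by coinduction.
	By induction on $\alpha$, all morphisms preserve $\alpha$-invertibility, and a cell of an iterated hom $Y$ of $X$ is $\alpha$-invertible in $Y$ if and only if it is so in $X$.
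\end{rmk}

\begin{dfn}[Coinductively complete $\omega$-category]
	An $\omega$-category is \emph{coinductively complete} if all its equivalences are invertible.
	We let $\Coind \subseteq \Flg$ be the full subcategory on these objects.
\end{dfn}

\begin{lem} \label{lem:closure}
	The following hold:
	\begin{enumerate}
		\item $\Coind$ is closed under small limits in $\Flg$;
		\item $X \in \Flg$ belongs to $\Coind$ if and only if it is univalent and all its homs belong to $\Coind$.
	\end{enumerate}
\end{lem}
\begin{proof}
	Iterated homs and underlying Segal spaces commute with limits, and complete Segal spaces are closed under limits.
	Hence a limit of $\omega$-categories is an $\omega$-category, in which a cell is invertible if and only if all its projections are.
	The projections preserve equivalences, which proves the first claim.

	In the second claim, one direction is immediate.
	Suppose that $X$ is univalent with homs in $\Coind$.
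	Then $X$ is an $\omega$-category whose equivalences of dimension $\geq 2$ are invertible.
	A $1$-dimensional equivalence $f$ therefore has invertible invertors.
	By univalence of the homs, $f^L f = \id$ and $f f^R = \id$ in $\h X$, so $f$ is invertible.
\end{proof}

\begin{lem} \label{lem:surjection_invertible}
	Every $\infty$-surjection $p\colon C \to D$ in $\Coind$ is invertible.
\end{lem}
\begin{proof}
	Let $A$ be the set of cells $f$ of $C$ such that $pf$ is an equivalence.
	Given $f \in A$, we can lift along $p$ first the inverses of $pf$, and then its invertors.
	Thus $A \subseteq \B(A)$, so $A \subseteq \Eqv C$, and $p$ reflects invertibility of cells.
	By univalence, the map induced by $\ob p$ on the space of paths from $x$ to $y$ is then a pullback of $\ob C(x,y) \to \ob D(px,py)$.

	We show by induction on $m \geq -1$ that $\ob p$ has $m$-connected fibres, for all $p$ as in the statement.
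	For $m = -1$, this is surjectivity.
	For $m \geq 0$, the inductive hypothesis applies to $C(x,y) \to D(px,py)$, so $\ob p$ is surjective and induces maps with $(m-1)$-connected fibres on path spaces, as required.
	Hence $\ob p$ is invertible.
	The same holds on every iterated hom, so $p$ is invertible on all spaces of cells.
\end{proof}

\noindent The next construction shows that no ordinal bounds the iteration for all $X$ at once.

\begin{prop} \label{prop:free}
	For each ordinal $\alpha$, there exists a strict $\omega$-category $P_\alpha \in \Coind$ with exactly two objects $x$, $y$ and an $\alpha$-invertible cell $e_\alpha\colon x \to y$, whose only equivalences are identities.
	If $n$ is finite, then $P_n \in \Cat_{n+1}$.
\end{prop}
\begin{proof}
	We take $P_\alpha$ to be freely generated by a polygraph, whose generators of positive dimension are each given an ordinal \emph{rank}, and are either \emph{active} or \emph{passive}.
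	Start with $x$, $y$, and an active generator $e_\alpha\colon x \to y$ of rank $\alpha$.
	Then, by induction on dimension, for each active generator $e\colon u \to v$ of rank $\beta$, add
	\begin{itemize}
		\item a passive generator $\bar{e}\colon v \to u$ of rank $\beta$, and
		\item for each $\gamma < \beta$, active generators $\id_u \to \bar{e}e$ and $e\bar{e} \to \id_v$ of rank $\gamma$.
	\end{itemize}
	By induction on $\beta$, an active generator of rank $\beta$ is $\beta$-invertible.
	Ranks decrease strictly as dimension increases, so $P_n$ has no generators of dimension $> n+1$.

	Each $k$-cell $c$ with $k>0$ has a linearisation $[c]$ in the free commutative monoid on the $k$-dimensional generators \cite{ABG25}.
	This is additive on composites, and vanishes only on identities.
	For a $(k+1)$-cell $c\colon u \to v$, we have $[v]-[u] = \partial[c]$, where $\partial$ is the linear extension of the same formula on generators.
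	By construction, if a generator $a$ occurs in $\partial b$, then $b$ has strictly smaller rank than $a$.

	Suppose that some equivalence is not an identity.
	Choose an equivalence $c$ and a generator $a$ occurring in $[c]$, with the rank of $a$ as small as possible.
	There is an equivalence $z\colon \id \to c^L c$, and $\partial[z] = [c^L]+[c]$ contains $a$ with a positive coefficient.
	Then $a$ occurs in $\partial b$ for some generator $b$ occurring in $[z]$, which contradicts minimality.
	Thus all equivalences, and in particular all invertible cells, are identities.
	For a strict $\omega$-category, the latter property is univalence of all iterated homs, so $P_\alpha \in \Coind$.
\end{proof}

\section{The terminal sequence} \label{sec:sequence}

\subsection{Truncations}

\begin{dfn}[Terminal sequence and truncation functors]
	The \emph{terminal sequence} of $\E$, with its first term $\pt$ omitted, is given by
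	\[
		\St_0 \eqdef \E\pt, \qquad \St_{\alpha+1} \eqdef \E\St_\alpha, \qquad \St_\lambda \eqdef \lim_{\alpha<\lambda}\St_\alpha.
	\]
	Its connecting functors $\St_\beta \to \St_\alpha$, for $\alpha \leq \beta$, are obtained from $\St_0 \to \pt$ by applying $\E$ and passing to limits.
	The $\E$-coalgebra $q\colon \Flg = \F(\Flg) \to \E(\Flg)$ has a canonical cone $(\tau_\alpha\colon \Flg \to \St_\alpha)$ over this sequence, where $\tau_0$ is $q \circ \F(\Flg \to \pt)$, where
	\[
		\tau_{\alpha+1} = q \circ \F\tau_\alpha,
	\]
	and where $\tau_\lambda$ is induced by the $\tau_\alpha$ for $\alpha<\lambda$.
\end{dfn}

\begin{rmk}
	The category $\St_0$ is the poset of truth values, and $\tau_0 X$ records whether $X$ has an object.
	Next, $\St_1$ is the category of posets, $\St_2$ is the category of poset-enriched categories, and so on.
\end{rmk}

\begin{lem} \label{lem:approximations}
	Each $\tau_\alpha$ inverts $\infty$-surjections and has a right adjoint $\rho_\alpha$, which is fully faithful if $\alpha$ is finite.
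	Let $\R_\alpha \eqdef \rho_\alpha\tau_\alpha$, with unit $\eta_\alpha\colon X \to \R_\alpha X$.
	Then
	\begin{enumerate}
		\item $\R_{\alpha+1}X$ has the same underlying Segal space as $\tau_{\alpha+1}X$, and $\eta_{\alpha+1}$ is surjective on objects and acts on homs as $\eta_\alpha$;
		\item if $\lambda$ is a limit ordinal, then $\R_\lambda X \simeq \lim_{\alpha<\lambda}\R_\alpha X$, and $\eta_\lambda$ acts on homs as $\eta_\lambda$;
		\item $\R_\alpha X \in \Coind$.
	\end{enumerate}
\end{lem}
\begin{proof}
	We proceed by induction on $\alpha$.
	The functor $\tau_0$ inverts morphisms that are surjective on objects, and $\rho_0$ picks out the empty and the terminal $\omega$-category.

	If $p$ is an $\infty$-surjection, then $(\F\tau_\alpha)p$ is surjective on objects and, by the inductive hypothesis, fully faithful, so $\tau_{\alpha+1}p$ is invertible.
	By \ref{b:flagged} and \ref{b:univalent}, we can take $\rho_{\alpha+1}$ to be the restriction of $\F\rho_\alpha$ to $\E\St_\alpha$, which is fully faithful if $\rho_\alpha$ is.
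	It does not change underlying Segal spaces, since $\Map(1,\rho_\alpha-) \simeq \Map(1,-)$.
	The unit is the composite
	\[
		X \to (\F\rho_\alpha)(\F\tau_\alpha)X \to (\F\rho_\alpha)\,q\,(\F\tau_\alpha)X.
	\]
	The first factor is the identity on objects and $\eta_\alpha$ on homs, while the second is surjective on objects and fully faithful.
	This proves the first point.

	At a limit ordinal, $\tau_\lambda$ inverts a morphism if and only if all the preceding $\tau_\alpha$ do.
	The adjoint $\rho_\lambda$ and the formula for $\R_\lambda$ come from \ref{b:cones}.
	The factorisation displayed above is natural in $\alpha$, because it is obtained by applying $q\colon \F \to \E$ to the cone $(\tau_\alpha)$ and passing to units.
	Since homs commute with limits, for all objects $x, y$ of $X$ we obtain
	\[
		(\R_\lambda X)(x,y) \simeq \lim_{\alpha<\lambda}\,(\R_{\alpha+1}X)(x,y) \simeq \lim_{\alpha<\lambda}\R_\alpha(X(x,y)) \simeq \R_\lambda(X(x,y))
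	\]
	under $X(x,y)$.
	The third point follows from the first two by Lemma \ref{lem:closure}.
\end{proof}

\begin{dfn}[Homotopy category at stage $\alpha$]
	Let $X$ be a flagged $\omega$-category.
	We let $\h_\alpha X \eqdef \h((\F\tau_\alpha)X)$.
	This is an ordinary category with the same objects as $X$, whose set of morphisms from $x$ to $y$ is $\pi_0\ob\R_\alpha(X(x,y))$.
	For $\alpha \leq \beta$, there are functors $\h X \to \h_\beta X \to \h_\alpha X$ that are identities on objects.
\end{dfn}

\begin{lem} \label{lem:homotopy_categories}
	Let $X$ be a flagged $\omega$-category.
	Then
	\begin{enumerate}
		\item $\h_\alpha X$ is equivalent to $\h(\R_{\alpha+1}X)$, and its maximal subgroupoid to the fundamental groupoid of $\ob\R_{\alpha+1}X$, naturally in $\alpha$;
		\item if $\alpha$ is $0$ or a successor, then $\h X \to \h_\alpha X$ is full;
		\item any two $1$-cells $x \to y$ are equal in $\h_0X$, and they are equal in $\h_{\alpha+1}X$ if and only if they are isomorphic in $\h_\alpha(X(x,y))$.
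	\end{enumerate}
\end{lem}
\begin{proof}
	The morphism $(\F\tau_\alpha)X \to \tau_{\alpha+1}X$ is fully faithful and surjective on objects, and has univalent codomain.
	With Lemma \ref{lem:approximations}, this proves the first point.
	Applied to $X(x,y)$, the first point identifies $\pi_0\ob\R_{\alpha+1}(X(x,y))$ with the set of isomorphism classes in $\h_\alpha(X(x,y))$.
	This proves the other two at successors, and at $0$ they are evident.
\end{proof}

\subsection{The graded division lemma}

\begin{lem} \label{lem:division}
	Let $f\colon x \to y$ be a $1$-cell of a flagged $\omega$-category $X$, let $\alpha$ be an ordinal, and consider the following statements:
	\begin{enumerate}[label=(\alph*)]
		\item $f$ is $\alpha$-invertible;
		\item $f$ is invertible in $\h_\alpha X$;
		\item for all objects $z$, the morphism $f \circ -\colon X(z,x) \to X(z,y)$ is inverted by $\tau_\alpha$.
	\end{enumerate}
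	Then (a) implies (b), and (b) is equivalent to (c).
	If $\alpha$ is finite, all three are equivalent.
\end{lem}
\begin{proof}
	The morphism $\tau_\alpha(f \circ -)$ is composition with $f$ in the flagged $\St_\alpha$-category $(\F\tau_\alpha)X$.
	If (b) holds, composition with the inverse of $f$ is an inverse to it.
	If (c) holds, we apply $\pi_0\Map(1,-)$ and deduce (b) from the Yoneda lemma in $\h_\alpha X$.

	We prove that (a) implies (b) by induction on $\alpha$, for all $X$ at once.
	For $\alpha = 0$, the two statements coincide, since $\h_0X$ is the preorder of existence of $1$-cells.
	If $f$ is $(\alpha+1)$-invertible, then it has invertors which, by the inductive hypothesis, are isomorphisms in $\h_\alpha(X(x,x))$ and $\h_\alpha(X(y,y))$.
	By Lemma \ref{lem:homotopy_categories}, $f^Lf = \id_x$ and $ff^R = \id_y$ in $\h_{\alpha+1}X$.
	If $f$ is $\lambda$-invertible for a limit ordinal $\lambda$, then (c) holds for all $\alpha<\lambda$, so it holds for $\lambda$.

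	Finally, suppose that (b) implies (a) for a finite $n$, and let $f$ be invertible in $\h_{n+1}X$.
	By Lemma \ref{lem:homotopy_categories}, its inverse is represented by a $1$-cell $g$, and there are isomorphisms $\id_x \to gf$ and $fg \to \id_y$ in $\h_n$ of the respective homs, which are in turn represented by $2$-cells.
	These are $n$-invertible by assumption, so $f$ is $(n+1)$-invertible.
\end{proof}

\begin{comm}
	At a limit ordinal, the inverses supplied by the earlier stages need not be compatible with one another.
	Passing through division, that is, through (c), is what allows us to avoid choosing them.
\end{comm}

\subsection{Coinductive completion}

Our next goal is to describe the objects that appear after $\omega$ further steps, and to show that eventually there are no new ones.

\begin{dfn}[$\beta$-Chain]
	Let $X$ be a flagged $\omega$-category and $\beta$ an ordinal.
	A \emph{$\beta$-chain} in $X$ is a sequence $(x_n,f_n)_{n \in \mathbb{N}}$ of objects $x_n$ and isomorphisms $f_n\colon x_n \to x_{n+1}$ in $\h_{\beta+n}X$.
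	An \emph{isomorphism} from $(x_n,f_n)$ to $(x'_n,f'_n)$ is a sequence of isomorphisms $g_n\colon x_n \to x'_n$ in $\h_{\beta+n}X$ such that $g_{n+1}f_n = f'_ng_n$ in $\h_{\beta+n}X$.
\end{dfn}

\begin{lem} \label{lem:chains}
	The components of $\ob\R_{\beta+\omega}X$ are in bijection with the isomorphism classes of $\beta$-chains in $X$.
	Under this bijection, $\eta_{\beta+\omega}$ sends an object $x$ to the constant chain $(x,\id_x)$.
\end{lem}
\begin{proof}
	By Lemma \ref{lem:approximations}, $\ob\R_{\beta+\omega}X$ is the limit of the tower of spaces $A_n \eqdef \ob\R_{\beta+n+1}X$.
	A point of this limit is a sequence of points $a_n \in A_n$, together with paths in $A_n$ from $a_n$ to the image of $a_{n+1}$.
	A path between two points is a sequence of paths $a_n \to a'_n$, together with a filler for each of the resulting squares.
	Hence the set of components can be read off the tower of fundamental groupoids, and we conclude by the first point of Lemma \ref{lem:homotopy_categories}.
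\end{proof}

\begin{prop} \label{prop:stabilisation}
	Let $X$ be a flagged $\omega$-category.
	For all sufficiently large ordinals $\beta$, the morphism $\eta_{\beta+\omega}\colon X \to \R_{\beta+\omega}X$ is an $\infty$-surjection, and it is invertible if $X \in \Coind$.
\end{prop}
\begin{proof}
	Let $Y$ be an iterated hom of $X$.
	By Lemma \ref{lem:homotopy_categories}, $\h_{\alpha+1}Y$ is the quotient of the essentially small category $\h Y$ by a congruence.
	These congruences decrease with $\alpha$, so they are eventually constant.
	There is only a set of iterated homs up to isomorphism, so for all large enough successors $\beta$, all the functors $\h_{\beta+n}Y \to \h_\beta Y$ are isomorphisms of categories, for every $Y$.
	There is no loss in restricting to successors, as $\beta+\omega = (\beta+1)+\omega$.

	A $\beta$-chain $(x_n,f_n)$ in $Y$ is then isomorphic to the constant chain on $x_0$, by means of $g_n \eqdef (f_{n-1}\cdots f_0)^{-1}$.
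	By Lemma \ref{lem:chains}, $Y \to \R_{\beta+\omega}Y$ is surjective on objects.
	By the second point of Lemma \ref{lem:approximations}, these are the morphisms that $\eta_{\beta+\omega}$ induces on the iterated homs of $X$, so it is an $\infty$-surjection.
	Its codomain is in $\Coind$, so the last claim follows from Lemma \ref{lem:surjection_invertible}.
\end{proof}

\begin{cor} \label{cor:completion}
	The inclusion $\Coind \subseteq \Flg$ has a left adjoint $\K$ such that
	\begin{enumerate}
		\item the unit $X \to \K X$ is an $\infty$-surjection,
		\item $\K$ inverts all $\infty$-surjections,
		\item $\K$ preserves finite products.
	\end{enumerate}
	Moreover, the functors $\tau_\alpha$ are jointly conservative on $\Coind$.
\end{cor}
\begin{proof}
	Let $C \in \Coind$.
	By Proposition \ref{prop:stabilisation}, $C \simeq \rho_\alpha\tau_\alpha C$ for some $\alpha$, so $\Map(-,C) \simeq \Map(\tau_\alpha-,\tau_\alpha C)$ inverts $\infty$-surjections.
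	By the same proposition, each $X$ has an $\infty$-surjection to an object of $\Coind$, which is therefore a reflection.
	This proves the first two points, and the third follows because a finite product of $\infty$-surjections is an $\infty$-surjection.
	Finally, a morphism $p$ of $\Coind$ is isomorphic to $\rho_\alpha\tau_\alpha p$ for some $\alpha$.
\end{proof}

\noindent We say that a class of flagged $\omega$-categories is \emph{closed under enrichment} if it contains each univalent $X$ whose homs it contains.

\begin{cor} \label{cor:generation}
	The coinductively complete $\omega$-categories form the smallest class of flagged $\omega$-categories that is closed under small limits and enrichment.
\end{cor}
\begin{proof}
	They form such a class by Lemma \ref{lem:closure}.
	Any such class contains the empty and the terminal $\omega$-category, so it contains every $\R_\alpha X$ by Lemma \ref{lem:approximations} and induction on $\alpha$.
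	We conclude by Proposition \ref{prop:stabilisation}.
\end{proof}

\section{Cauchy completeness} \label{sec:cauchy}

\subsection{The characterisation of left \texorpdfstring{$\omega$}{omega}-categories}

\begin{dfn}[Left $\omega$-category]
	Let $\Loc_dC$ denote the reflection of an $\omega$-category $C$ into $\Cat_d$.
	We say that $C$ is \emph{left} if $C \to \lim_d\Loc_dC$ is invertible.
\end{dfn}

\noindent The main theorem of \cite{ORW26}, also proved in \cite{GH26}, states that the functor $C \mapsto (\Loc_dC)_d$ from the right limit to the left limit is a reflector.
By \ref{b:cones}, it identifies the left limit with the full subcategory of left $\omega$-categories.

\begin{dfn}[Cauchy chain]
	Let $X$ be a flagged $\omega$-category.
	A \emph{Cauchy chain} in $X$ is a sequence of $1$-cells
	\[
		x_0 \xrightarrow{f_0} x_1 \xrightarrow{f_1} x_2 \xrightarrow{f_2} \ldots
	\]
	such that $f_n$ is $n$-invertible for each $n \in \mathbb{N}$.
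	It \emph{converges} to an object $x$ if there exist
	\begin{enumerate}
		\item for each $n \geq 0$, an $n$-invertible cell $g_n\colon x_n \to x$, and
		\item for each $n \geq 1$, an $(n-1)$-invertible cell $g_{n+1}f_n \to g_n$.
	\end{enumerate}
	We say that $X$ is \emph{Cauchy complete} if every Cauchy chain in every iterated hom of $X$ converges.
\end{dfn}

\begin{comm}
	This condition only mentions the existence of cells, identities, and binary composites in codimension $1$.
	It involves no higher coherence data, and no object other than $X$.
	The name refers to metric spaces, and not to the splitting of idempotents.
\end{comm}

\begin{lem} \label{lem:cauchy_surjection}
	A flagged $\omega$-category $X$ is Cauchy complete if and only if $\eta_\omega\colon X \to \R_\omega X$ is an $\infty$-surjection.
	Consequently, $\eta_\omega$ is invertible if and only if $X$ belongs to $\Coind$ and is Cauchy complete.
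\end{lem}
\begin{proof}
	Let $Y$ be an iterated hom of $X$.
	By Lemma \ref{lem:homotopy_categories} and Lemma \ref{lem:division}, the isomorphisms of $\h_nY$ are exactly the classes of $n$-invertible $1$-cells.
	By the same results, two parallel $1$-cells are equal in $\h_nY$ if and only if $n=0$ or there is an $(n-1)$-invertible cell from one to the other.
	Thus the $0$-chains in $Y$ are exactly the sequences represented by Cauchy chains, and a Cauchy chain converges to $x$ if and only if its $0$-chain is isomorphic to the constant chain on $x$.
	By Lemma \ref{lem:chains}, all Cauchy chains in $Y$ converge if and only if $Y \to \R_\omega Y$ is surjective on objects.
	The first claim now follows from the second point of Lemma \ref{lem:approximations}.
	Since $\R_\omega X \in \Coind$, the second claim follows from Lemma \ref{lem:surjection_invertible}.
\end{proof}

\begin{lem} \label{lem:finite_dimensional}
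	Let $D \in \Cat_d$.
	Then every $d$-invertible cell of $D$ is invertible, and $\eta_\omega\colon D \to \R_\omega D$ is invertible.
\end{lem}
\begin{proof}
	We claim that a $j$-invertible $k$-cell is invertible when $j+k>d$.
	For $j=0$, this is the assumption.
	For $j>0$, the invertors are invertible by induction on $j$, and we conclude by univalence.
	Since $k \geq 1$, the first statement follows, and with it $D \in \Coind$.

	In a Cauchy chain in an iterated hom of $D$, the cells $f_n$ for $n \geq d$ are then invertible.
	Let $g_n\colon x_n \to x_d$ be $f_{d-1}\cdots f_n$ if $n \leq d$, and the inverse of $f_{n-1}\cdots f_d$ otherwise.
	Then $g_n$ is invertible in $\h_n$, hence $n$-invertible by Lemma \ref{lem:division}, and $g_{n+1}f_n \simeq g_n$.
	Thus the chain converges, and Lemma \ref{lem:cauchy_surjection} applies.
\end{proof}

\noindent The following comparison between the tower of localisations and the Postnikov tower is known from \cite{GH26}; we include the short argument.

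\begin{lem} \label{lem:two_towers}
	Let $C$ be an $\omega$-category.
	Then $\lim_d\Loc_dC \simeq \R_\omega C$ under $C$.
\end{lem}
\begin{proof}
	For finite $n$, Lemma \ref{lem:approximations} shows that $\R_n$ is the reflection onto a full subcategory, which by induction on $n$ is contained in $\Cat_n$.
	Hence $\R_nC \to \R_n\Loc_dC$ is invertible for $d \geq n$.
	Using Lemma \ref{lem:finite_dimensional}, we obtain
	\[
		\lim_d\Loc_dC \simeq \lim_d\lim_n\R_n\Loc_dC \simeq \lim_n\lim_d\R_n\Loc_dC \simeq \lim_n\R_nC. \qedhere
	\]
\end{proof}

\begin{thm} \label{thm:cauchy}
	Let $C$ be an $\omega$-category.
	The following are equivalent:
	\begin{enumerate}[label=(\alph*)]
		\item $C$ is left;
		\item $C$ is coinductively complete and Cauchy complete;
		\item $C$ is coinductively complete, and every Cauchy chain in an iterated hom $Y$ of $C$ has a colimit in the underlying category of $Y$, whose $n$-th leg is $n$-invertible for all $n$.
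	\end{enumerate}
\end{thm}
\begin{proof}
	By Lemma \ref{lem:two_towers}, (a) holds if and only if $\eta_\omega$ is invertible, which by Lemma \ref{lem:cauchy_surjection} is equivalent to (b).
	The legs of a cocone satisfy $g_{n+1}f_n \simeq g_n$, so (c) implies (b).

	Suppose that (b) holds.
	Then it also holds for $Y$, so the underlying category of $Y$ is the limit of those of the $\R_{n+1}Y$.
	Given a Cauchy chain in $Y$, the cells $f_m$ for $m \geq n$ are invertible in $\R_{n+1}Y$ by Lemma \ref{lem:division}.
	Thus the image of the chain in $\R_{n+1}Y$ has a colimit which is preserved by all functors, and whose $n$-th leg is invertible.
	It follows that the chain has a colimit in $Y$, which is preserved by the projections.
	Its $n$-th leg is invertible in $\h_nY$, so it is $n$-invertible by Lemma \ref{lem:division}.
\end{proof}

\subsection{Convergence and its failure}

Under a finiteness assumption, the original expectation about left $\omega$-categories is correct.

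\begin{cor}
	Let $C$ be an $\omega$-category in which each iterated hom has finitely many isomorphism classes of objects.
	Then $C$ is left if and only if it is coinductively complete.
\end{cor}
\begin{proof}
	Let $(x_n,f_n)$ be a Cauchy chain in an iterated hom $Y$.
	Some object $x$ is isomorphic to infinitely many of the $x_m$.
	The set $G_n$ of isomorphisms $x_n \to x$ in $\h_nY$ is then non-empty for all $n$, and it is finite by Lemma \ref{lem:homotopy_categories}.
	Precomposition with $f_n$ defines a function $G_{n+1} \to G_n$.
	A tower of non-empty finite sets has a non-empty limit, and an element of this limit exhibits convergence to $x$.
\end{proof}

\begin{prop} \label{prop:counterexample}
	There exist a left $\omega$-category $A$ and a full sub-$\omega$-category $A' \subseteq A$ such that
	\begin{enumerate}
		\item $A'$ is not left, although all its homs are;
		\item the inclusion $A' \to A$ is inverted by $\tau_\omega$, but not by $\tau_{\omega+1}$.
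	\end{enumerate}
\end{prop}
\begin{proof}
	Let $A \eqdef \prod_{i \in \mathbb{N}}P_i$, with $P_i \in \Cat_{i+1}$ as in Proposition \ref{prop:free}.
	By induction on $n$, a cell of $A$ is $n$-invertible if and only if all its components are.
	Hence $A$ inherits Cauchy completeness from its factors, and it is left by Lemma \ref{lem:closure} and Theorem \ref{thm:cauchy}.
	So are its homs.
	The objects of $A$ are the sequences in $\{x,y\}$, and we let $A'$ be spanned by those with finitely many entries equal to $y$.

	Let $a_n$ have the entry $y$ exactly in the positions $i<n$.
	Let $f_n\colon a_n \to a_{n+1}$ be $e_n$ in position $n$ and an identity elsewhere.
	This is a Cauchy chain in $A'$.
	Suppose that it converges to $a$.
	For $n>i$, the $i$-th component of $g_n\colon a_n \to a$ is an $n$-invertible cell of $P_i$ with source $y$.
	By Lemma \ref{lem:finite_dimensional}, it is invertible, hence an identity.
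	Thus all entries of $a$ are $y$, and $a \notin A'$.
	This proves the first point.

	Given an object $a$ of $A$ and $n \in \mathbb{N}$, let $a' \in A'$ be obtained by replacing the entries of $a$ in positions $i \geq n$ with $x$.
	There is a cell $a' \to a$ whose components are identities or cells $e_i$ with $i \geq n$, and it is $n$-invertible.
	By Lemma \ref{lem:division}, $\h_nA' \to \h_nA$ is essentially surjective.
	Since the inclusion is fully faithful, it is inverted by every $\tau_{n+1}$, hence by $\tau_\omega$.
	On the other hand, $A$ and $A'$ are univalent with left homs, so for both of them $\eta_{\omega+1}$ is a fully faithful, essentially surjective morphism between univalent objects, hence invertible.
	As the inclusion is not invertible, it is not inverted by $\R_{\omega+1}$, nor by $\tau_{\omega+1}$.
\end{proof}

\begin{cor} \label{cor:not_fixed}
	Left $\omega$-categories are not closed under enrichment, and the canonical functor $\E(\lim_n\St_n) \to \lim_n\E\St_n$ is not conservative.
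\end{cor}
\begin{proof}
	These are the two points of Proposition \ref{prop:counterexample}, since the functor in question is $\St_{\omega+1} \to \St_\omega$.
\end{proof}

\begin{rmk}
	Suppose that each $\omega$-category $C$ is assigned a set of cells $W(C)$, in such a way that fully faithful morphisms preserve membership.
	The class of those $C$ in which every member of $W(C)$ is invertible is closed under full sub-$\omega$-categories.
	By Proposition \ref{prop:counterexample}, it is never the class of left $\omega$-categories.
	For $W = \Inv_\omega$, this recovers the separation found in \cite{ORW26}.
\end{rmk}

\section{The terminal coalgebra} \label{sec:terminal}

\subsection{Flagged covers}

Each $\F$-coalgebra $(W,w)$ determines an $\E$-coalgebra $q_*W \eqdef (W,qw)$.
Our first goal is to show that every $\E$-coalgebra is a localisation of one of this form.

\begin{dfn}[Flagged cover] \label{dfn:cover}
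	Let $(V,v)$ be an $\E$-coalgebra.
	Define an endofunctor $\G$ of the slice $\Sym_{/V}$ by
	\[
		\G(p\colon W \to V) \eqdef (V \times_{\E V} \F W \to V),
	\]
	where the pullback is taken along $v$ and $q \circ \F p$.
	Since $\F$ preserves limits of towers, so does $\G$.
	By \ref{b:adamek}, it has a terminal coalgebra
	\[
		p\colon \widetilde{V} \eqdef \lim_n V_n \to V, \qquad V_0 \eqdef V, \qquad V_{n+1} \eqdef V \times_{\E V} \F V_n,
	\]
	which we call the \emph{flagged cover} of $V$.
\end{dfn}

\begin{rmk} \label{rmk:cover}
	By the universal property of the pullback, a $\G$-coalgebra is an $\F$-coalgebra $W$ together with a morphism of $\E$-coalgebras $q_*W \to V$.
	Thus $\widetilde{V}$ has a structure $w\colon \widetilde{V} \to \F\widetilde{V}$ of $\F$-coalgebra, $p\colon q_*\widetilde{V} \to V$ is a morphism of $\E$-coalgebras, and terminality says that
	\[
		\Map_\F(W,\widetilde{V}) \simeq \Map_\E(q_*W,V)
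	\]
	for every $\F$-coalgebra $W$.
	Since $\widetilde{V}$ is a fixed point of $\G$, the functor $(p,w)\colon \widetilde{V} \to V \times_{\E V} \F\widetilde{V}$ is invertible.
\end{rmk}

\begin{comm}
	The coalgebra $v$ unfolds an object of $V$ into a $V$-enriched category, whose homs can be unfolded in turn.
	An object of $\widetilde{V}$ is an object of $V$ together with a choice, at each step of this process, of a space of objects that surjects onto the given one.
\end{comm}

\begin{lem} \label{lem:cover}
	Let $(V,v)$ be an $\E$-coalgebra.
	Then
	\begin{enumerate}
		\item the flagged cover $p\colon \widetilde{V} \to V$ is a reflector;
		\item the unique morphism of $\F$-coalgebras $u\colon \widetilde{V} \to \Flg$ sends the unit morphisms of this reflector to $\infty$-surjections.
	\end{enumerate}
\end{lem}
\begin{proof}
	Given any functor $p$, call an object $c$ of its domain \emph{$p$-terminal} if $\Map(c',c) \to \Map(pc',pc)$ is invertible for all $c'$.
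	Then $p$ is a reflector if and only if every object of its codomain has a $p$-terminal lift.
	In that case, the unit morphisms are, up to isomorphism, the morphisms with $p$-terminal codomain that are inverted by $p$.
	Mapping spaces in a limit of categories are limits of mapping spaces.
	Hence a pullback of a reflector is a reflector, with terminal lifts obtained by pulling back terminal lifts.
	Likewise, by taking successive terminal lifts, the projection from the limit of a tower of reflectors to its base is a reflector.

	Now, $V_1 \to V_0$ is a pullback of $q\colon \F V \to \E V$, and $V_{n+2} \to V_{n+1}$ is a pullback of $\F V_{n+1} \to \F V_n$.
	Since $\F$ preserves reflectors, all of these are reflectors by induction, which proves the first point.

	Let $r$ be the right adjoint of $p$.
	Then $q \circ \F p\colon \F\widetilde{V} \to \E V$ is a reflector, whose right adjoint is the restriction of $\F r$.
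	By Remark \ref{rmk:cover}, $p$ is its pullback along $v$.
	It follows that, for every $p$-terminal $c$,
	\[
		wc \simeq (\F r)(vpc).
	\]
	In particular, the homs of $wc$ are $p$-terminal, and $(\F p)(wc) \simeq vpc$ is univalent.

	Let $f\colon c' \to c$ be a unit morphism.
	Then $q(\F p)(wf) \simeq vpf$ is invertible.
	By \ref{b:univalent}, $(\F p)(wf)$ is fully faithful and, having univalent codomain, surjective on objects.
	Therefore $wf$ is surjective on objects, and it acts on homs by morphisms with $p$-terminal codomain that are inverted by $p$, that is, by unit morphisms.
	Since $uf \simeq (\F u)(wf)$, the morphism $uf$ is surjective on objects, and acts on homs by images under $u$ of unit morphisms.
	By induction on depth, it is surjective on the objects of all iterated homs.
\end{proof}

\subsection{Proof of terminality}

We equip $\Coind$ with its cartesian monoidal structure, so that $\K\colon \Flg \to \Coind$ is a reflector in $\Sym$ by Corollary \ref{cor:completion}.

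\begin{lem} \label{lem:fixed_point}
	There is an invertible morphism $\vartheta\colon \Coind \to \E(\Coind)$ of $\Sym$ for which $\K\colon q_*\Flg \to \Coind$ is a morphism of $\E$-coalgebras.
\end{lem}
\begin{proof}
	The composite $q \circ \F\K\colon \Flg = \F(\Flg) \to \E(\Coind)$ is a reflector.
	The image of its right adjoint consists of the univalent objects with homs in $\Coind$, and by Lemma \ref{lem:closure} this is $\Coind$.
	Thus $q \circ \F\K$ and $\K$ have the same unit morphisms.
	By \ref{b:localisation}, there is a unique invertible $\vartheta$ with $\vartheta\K \simeq q \circ \F\K$.
\end{proof}

\begin{lem} \label{lem:cover_of_coind}
	The morphism $\K\colon \Flg \to \Coind$ is the flagged cover of $(\Coind,\vartheta)$.
	Consequently, $\Map_\E(q_*W,\Coind)$ is contractible for every $\F$-coalgebra $W$.
\end{lem}
\begin{proof}
	Since $\vartheta$ is invertible, the terms of the tower in Definition \ref{dfn:cover} are the categories $\F^n(\Coind)$.
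	By Lemma \ref{lem:fixed_point} and \ref{b:adamek}, there is a morphism of $\G$-coalgebras
	\[
		\Phi\colon \Flg \to \lim_n\F^n(\Coind)
	\]
	with components $\K_n \eqdef \F^n\K$, and we have to show that it is invertible.

	Call a morphism of $\Flg$ \emph{$n$-exact} if it is an $\infty$-surjection and is invertible on the spaces of cells of dimension $<n$.
	The functor $\K_n$ is the reflector onto the objects whose iterated homs of depth $n$ are in $\Coind$.
	It leaves the cells of dimension $<n$ unchanged, and applies $\K$ at depth $n$.
	By Corollary \ref{cor:completion}, its unit morphisms are $n$-exact, and it inverts all $n$-exact morphisms.

	An object of $\lim_n\F^n(\Coind)$ determines a tower $(X_n)$ in $\Flg$, in which $X_{n+1} \to X_n$ is a unit morphism of $\K_n$.
	By \ref{b:cones}, $\Phi$ has a right adjoint, which sends it to $X_\infty \eqdef \lim_nX_n$.
	For $m \geq n$, the morphism $X_m \to X_n$ is $n$-exact, so $X_\infty \to X_n$ is invertible on cells of dimension $<n$.
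	On cells of dimension $\leq k$, it agrees with $X_m \to X_n$ for any $m>\max\{k,n\}$, so by Remark \ref{rmk:surjections} it is an $\infty$-surjection.
	Hence $\K_nX_\infty \to X_n$ is invertible for all $n$, that is, the counit is invertible.
	The unit $X \to \lim_n\K_nX$ is invertible on cells of each dimension $k$, because $X \to \K_nX$ is so for all $n>k$.
	This proves that $\Phi$ is invertible.

	By Remark \ref{rmk:cover}, $\Map_\E(q_*W,\Coind) \simeq \Map_\F(W,\Flg)$, and $\Flg$ is the terminal $\F$-coalgebra.
\end{proof}

\begin{thm} \label{thm:terminal}
	The category $\Coind$ of coinductively complete $\omega$-categories, equipped with $\vartheta$, is the terminal coalgebra of enrichment.
	In particular, it is the terminal fixed point.
\end{thm}
\begin{proof}
	Let $(V,v)$ be an $\E$-coalgebra, with flagged cover $p\colon \widetilde{V} \to V$.
	By Lemma \ref{lem:cover} and \ref{b:localisation}, precomposition with $p$ gives inclusions of components
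	\begin{align*}
		\Map(V,\Coind) &\to \Map(\widetilde{V},\Coind), \\
		\Map(V,\E(\Coind)) &\to \Map(\widetilde{V},\E(\Coind)).
	\end{align*}
	Passing to the equalisers of \ref{b:adamek}, we find that
	\[
		\Map_\E(V,\Coind) \to \Map_\E(q_*\widetilde{V},\Coind)
	\]
	is the inclusion of the components of those coalgebra morphisms whose underlying functor inverts the unit morphisms of $p$.
	By Lemma \ref{lem:cover_of_coind}, the codomain is contractible.
	It contains the point $\K u$, where $u\colon \widetilde{V} \to \Flg$ is the unique morphism of $\F$-coalgebras.
	By Lemma \ref{lem:cover}, $u$ sends the unit morphisms of $p$ to $\infty$-surjections, and by Corollary \ref{cor:completion} these are inverted by $\K$.
	We conclude that $\Map_\E(V,\Coind)$ is contractible.
\end{proof}

\noindent Enrichment restricts to an endofunctor of the category of presentably symmetric monoidal categories and colimit-preserving morphisms of $\Sym$ \cite[Section 5.7]{GH15}.
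The answer is the same there.

\begin{cor}
	The category $\Coind$ is also the terminal coalgebra of enrichment on presentably symmetric monoidal categories.
\end{cor}
\begin{proof}
	Univalence is preserved by filtered colimits.
	An equivalence is exhibited by countably many cells, which in an $\omega_1$-filtered colimit can all be lifted to one term of the diagram.
	Hence $\Coind$ is closed in $\Flg$ under $\omega_1$-filtered colimits.
	Being an accessible, product-preserving localisation of $\Flg$, it is presentable and cartesian closed.

	Let $(V,v)$ be a presentable coalgebra.
	It suffices to show that the coalgebra morphism $\varphi\colon V \to \Coind$ of Theorem \ref{thm:terminal} preserves colimits.
	Let $\tau'_\alpha$ be the restriction of $\tau_\alpha$ to $\Coind$.
	Since $\tau_\alpha$ inverts $\infty$-surjections, we have $\tau_\alpha \simeq \tau'_\alpha\K$, so $\tau'_\alpha$ preserves colimits, and by Lemma \ref{lem:fixed_point}
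	\begin{equation} \label{eq:cone}
		\tau'_{\alpha+1} \simeq (\E\tau'_\alpha)\vartheta.
	\end{equation}
	Then $\tau'_0\varphi \simeq \E(V \to \pt)v$ and $\tau'_{\alpha+1}\varphi \simeq \E(\tau'_\alpha\varphi)v$.
	The terminal sequence consists of presentable categories and colimit-preserving functors, so by induction every $\tau'_\alpha\varphi$ preserves colimits.
	The $\tau'_\alpha$ are jointly conservative by Corollary \ref{cor:completion}, so $\varphi$ preserves colimits.
\end{proof}

\noindent Finally, we show that the failure in Corollary \ref{cor:not_fixed} cannot be repaired by iterating further.

\begin{thm} \label{thm:divergence}
	For every ordinal $\alpha$, the canonical functor $\Coind \to \St_\alpha$ is not conservative, and the connecting functor $\St_{\alpha+1} \to \St_\alpha$ is not invertible.
\end{thm}
\begin{proof}
	Let $P'_\alpha \subseteq P_\alpha$ be the full sub-$\omega$-category on the object $x$, which is in $\Coind$ by Lemma \ref{lem:closure}.
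	The inclusion is not invertible, since it misses $y$.
	By Lemma \ref{lem:division}, $e_\alpha$ is an isomorphism in $\h_\alpha P_\alpha$, so the inclusion is inverted by $\tau_{\alpha+1}$, hence by $\tau_\alpha$.
	This proves the first claim.

	Suppose that $t\colon \E\St_\alpha \to \St_\alpha$ is invertible.
	Since $t\tau'_{\alpha+1} \simeq \tau'_\alpha$, equation \eqref{eq:cone} makes $\tau'_\alpha$ a morphism of coalgebras from $(\Coind,\vartheta)$ to $(\St_\alpha,t^{-1})$.
	By Theorem \ref{thm:terminal}, it has a retraction.
	Then it is conservative, which contradicts the first claim.
\end{proof}

\end{document}
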